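\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{example}{Example}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathbb P}}

\begin{document}

\title[Ulrich line bundles in every birational class]{Determinantal equations and
Ulrich line bundles in every birational class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $X$ be a projective variety of dimension $n$ and let $H$ be an ample
divisor on it. A non-zero coherent sheaf $\F$ is called an {\it Ulrich sheaf}
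for $H$ if all the cohomology groups of $\F(-H),\ldots,\F(-nH)$ vanish. The
classical case is that of a very ample $H$. If $X\subset\p^{n+1}$ is an
integral hypersurface, it supports an Ulrich sheaf of rank $r$ exactly when the
$r$-th power of its equation is the determinant of a matrix of linear forms,
see \cite{Be1} and \cite{ES}. Thus rank one corresponds to a determinantal
expression of the equation itself.

Every plane curve has such an expression, by the work of Dixon and Dickson
(\cite{Dix}, \cite{Dic}), so that every curve is birational to a linear
determinantal one. Dickson also showed that in higher dimension the general
hypersurface of degree at least 2 is not determinantal, quadric and cubic
surfaces excepted. Valiant's theorem (\cite{Va}) writes any form as a linear
determinant after multiplication by a power of a variable, but the
hypersurface so obtained is reducible.

Eisenbud and Schreyer asked in \cite{ES} whether every embedded variety
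supports an Ulrich sheaf, and what the least possible rank is. The general
constructions give rank greater than one: this is the case for complete
intersections (\cite{HUB}), for Veronese varieties (\cite{ES}) and for
sufficiently positive embeddings of surfaces (\cite{CH}). Rank one is
exceptional. It occurs on curves, on scrolls and on some particular surfaces,
see \cite{Be2}, \cite{ACM}, \cite{BN}. On the other hand a K3 surface of
Picard number one has no Ulrich line bundle for any polarization, because all
its line bundles have positive Euler characteristic. The effect of blowing up
a point was studied in \cite{Ki}, \cite{CK} and \cite{Se}, where a given
Ulrich bundle is transported to the blow-up with no change in its rank.

Here we consider the birational form of the problems of Dickson and of
Eisenbud and Schreyer: {\it is rank one attained in every birational class?}
As far as we know the answer was not known even for surfaces. We prove that it
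is affirmative, in the following three senses.

In section 2 we show that over an arbitrary field, finite fields included,
every geometrically integral variety is birational to an irreducible
hypersurface whose equation is a determinant of linear forms, see theorem
\ref{determinantal}. The argument is short, but the models it produces are in
general very singular, and the corresponding sheaves need not be invertible.

The rest of the paper is concerned with line bundles on smooth models, over an
algebraically closed field of characteristic zero. In section 4 we prove that
{\it every} smooth projective variety, of any dimension, acquires an Ulrich
line bundle for an ample divisor after the blow-up of finitely many distinct
points, see theorem \ref{ample}. The points lie in a fiber of a finite
projection onto $\p^n$, and the reason for the vanishing is an exact
interpolation statement for fat points in such a fiber, proved in section 3.

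In section 5 we obtain a smooth model, a line bundle and a {\it very ample}
divisor simultaneously, for all varieties of dimension at most 4, see theorem
\ref{veryample}. In particular every surface, 3-fold and 4-fold is birational
to a linear determinantal hypersurface with smooth normalization. We do not
prove this last, strongest form in dimension 5 or more: there theorem
\ref{determinantal} gives up smoothness and theorem \ref{ample} gives up very
ampleness.

The methods are elementary. We borrow from \cite{Be2}, section 3, the
construction of Ulrich bundles from a finite map $(\p^1)^n\to\p^n$. Besides
standard vanishing theorems we use the splitting criterion of Horrocks and a
Bertini theorem of Benoist.

\section{Notation and preliminary results}

We write line bundles additively and identify them with divisor classes. A
line bundle and its pull-back are denoted by the same letter.

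\begin{Definition}
A coherent sheaf on a projective scheme is {\it acyclic} if all its cohomology
groups, $H^0$ included, are zero. Given a projective morphism $f:Y\to B$, a
coherent sheaf $\F$ on $Y$ is {\it $f$-acyclic} if $R^if_*\F=0$ for every
$i\geq 0$.
\end{Definition}

An $f$-acyclic sheaf remains so after twisting by a line bundle on $B$. It is
$(g\circ f)$-acyclic for every projective $g$, and in particular it is acyclic
when $B$ is projective. If $f$ is flat, a line bundle is $f$-acyclic if and
only if it is acyclic on every fiber, by cohomology and base change.

The following lemma connects Ulrich sheaves with matrices of linear forms.

\begin{Lemma}{\rm (\cite{ES}, proposition 2.1)}\label{trivial}
Let $\rho:Y\to\p^n$ be a finite surjective morphism over a field and let $\F$
be an Ulrich sheaf for $H=\rho^*\O(1)$. Then $\rho_*\F\simeq\O^m$ for some
$m$. Consequently the direct image of a homomorphism $\F\to\F(H)$ is an
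$m\times m$ matrix of linear forms.
\end{Lemma}

We also collect some standard facts on blow-ups.

\begin{Lemma}\label{blowup}
Let $Y$ be a smooth projective variety and let $\sigma:Y'\to Y$ be the blow-up
along a smooth subvariety $Z$ of pure codimension $c\geq 2$, with exceptional
divisor $E$.
\begin{enumerate}
\item[{\rm (i)}] $K_{Y'}=K_Y+(c-1)E$. We have $R\sigma_*\O(jE)=\O_Y$ for
$0\leq j\leq c-1$, and $R\sigma_*\O(-jE)=\I_Z^j$ for $j\geq 0$.
\item[{\rm (ii)}] Let $f:Y\to B$ be a morphism to a projective variety,
possibly a point. If $A$ is $f$-very ample and $\I_Z(D)$ is $f$-generated,
then $A+D-E$ is $(f\circ\sigma)$-very ample.
\end{enumerate}
\end{Lemma}

Part (i) is local on $Y$, so that it also applies when the coefficient $j$
varies from one component of $E$ to another. For (ii), note that the sections
of $\I_Z(D)$ embed $Y'$ in $Y\times_B\p(f_*\I_Z(D))$, and compose with a Segre
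embedding.

\begin{Remark}\label{points}
Let $Y$ be a smooth projective variety of dimension at least 2 over an
algebraically closed field, and let $N$ be a line bundle with no higher
cohomology. If $\Gamma$ is a general set of $h^0(N)$ points, then
$H^0(N)\to H^0(N_{|\Gamma})$ is bijective, so that $\I_\Gamma(N)$ is acyclic.
By lemma \ref{blowup}, $N-E$ is an acyclic line bundle on $Bl_\Gamma(Y)$.
\end{Remark}

\section{Determinantal models over an arbitrary field}

In this section we prove the following result.

\begin{Theorem}\label{determinantal}
Let $X$ be a geometrically integral variety of dimension $n\geq 1$ over an
arbitrary field $k$. There is a square matrix $\Phi$ of linear forms in
$k[y_0,\ldots,y_n]$ such that $\det(y_{n+1}I-\Phi)$ is irreducible and defines
a hypersurface in $\p^{n+1}_k$ birational to $X$ over $k$.
\end{Theorem}

Let $K=k(X)$. Choose a separating transcendence basis $x_1,\ldots,x_n$ and a
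primitive element $\theta$ of $K$ over $k(x_1,\ldots,x_n)$, of degree $r$.
After multiplying $\theta$ by a polynomial, we can suppose that its monic
minimal polynomial has coefficients in $k[x_1,\ldots,x_n]$. Let $\Theta$ be
the matrix of multiplication by $\theta$ in the basis
$1,\theta,\ldots,\theta^{r-1}$. Denote by $R_e$ the space of polynomials of
degree at most $e$ in each $x_i$, and fix $e_0\geq 1$ such that the entries of
$\Theta$ lie in $R_{e_0}$.

Let $e\geq 2e_0$ be an integer which is not zero in $k$. Let $s_1,\ldots,s_n$
be the elementary symmetric functions of $x_1^e,\ldots,x_n^e$ and put
$K_e=k(s_1,\ldots,s_n)$. The extension $K/K_e$ is separable of degree
$m=r\,n!\,e^n$.

\begin{Lemma}\label{primitive}
If $e$ is large enough, the $k$-vector space $V=R_e+R_{e-e_0}\theta\subset K$
contains a primitive element of $K$ over $K_e$.
\end{Lemma}

\begin{proof}
An element $z$ is primitive if $\tau(z)\neq z$ for each of the $m-1$
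embeddings $\tau:K\to\overline{K}$ over $K_e$ other than the inclusion. We
claim that for each such $\tau$ the subspace
$V_\tau=\{z\in V:\tau(z)=z\}$ has codimension at least $e/2$.

Suppose that $\tau(x_i)\neq x_i$ for some $i$. The elements of $k(x_i)$ fixed
by $\tau$ form a proper subfield containing $x_i^e$, over which $k(x_i)$ has
some finite degree $\delta\geq 2$. The degree of a polynomial in $x_i$ fixed
by $\tau$ is divisible by $\delta$. Hence among the polynomials in $x_i$ of
degree at most $e$, those fixed by $\tau$ form a space of dimension at most
$e/2+1$, and the claim follows. If $\tau$ fixes every $x_i$, then
$\tau(\theta)\neq\theta$. In this case $V_\tau$ meets $R_{e-e_0}\theta$ only
in $0$, and $\dim(R_{e-e_0})\geq e/2$.

If $k$ is infinite, finitely many proper subspaces do not cover $V$. If $k$ is
finite, the proportion of $V$ they cover is at most $r\,n!\,e^n\,2^{-e/2}$,
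which is less than 1 for large $e$.
\end{proof}

\begin{proof} (of theorem \ref{determinantal})
Let $P=(\p^1)^n$, with coordinates $(u_i:v_i)$ and $x_i=v_i/u_i$. The
coefficients of the binary form $\prod_i(u_i^eS+v_i^eT)$ define a morphism
$\rho:P\to\p^n$, given in affine coordinates by $(1:s_1:\ldots:s_n)$. Since
$H=\rho^*\O(1)=\O(e,\ldots,e)$ is ample, $\rho$ is finite. Put
$$U=\O_P(e-1,2e-1,\ldots,ne-1).$$
For $1\leq t\leq n$ the line bundle $U-tH$ has degree $-1$ on the $t$-th
factor, so that it is acyclic by the K\"unneth formula. Thus $\F=U^{\oplus r}$
is an Ulrich sheaf for $H$, and $\rho_*\F$ has rank $m$.

Let $z=c+c'\theta$, with $c\in R_e$ and $c'\in R_{e-e_0}$, be given by lemma
\ref{primitive}. The matrix $cI+c'\Theta$ has entries in $R_e=H^0(P,H)$, so
that it defines a homomorphism $\F\to\F(H)$. By lemma \ref{trivial} its direct
image is an $m\times m$ matrix $\Phi$ of linear forms.

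At the generic point of $\p^n$ the stalk of $\rho_*\F$ is $K$, regarded as a
vector space over $K_e$, and $\Phi(1,s_1,\ldots,s_n)$ is multiplication by
$z$. As $z$ is primitive, the characteristic polynomial of this matrix is the
minimal polynomial of $z$. It is monic with coefficients in
$k[s_1,\ldots,s_n]$, hence irreducible over $k$ as a polynomial in $n+1$
variables, and it defines an affine hypersurface with function field
$K_e(z)=K$. The form $\det(y_{n+1}I-\Phi)$ contains the monomial $y_{n+1}^m$,
so that it is not divisible by $y_0$. It is therefore irreducible as well.
\end{proof}

The cokernel of $y_{n+1}I-\Phi:\O(-1)^m\to\O^m$ is an Ulrich sheaf of rank one
on this hypersurface.

\section{Interpolation in a fiber of a finite projection}

From now on the ground field $k$ is algebraically closed of characteristic
zero. In this section $X$ is a smooth projective variety of dimension
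$n\geq 2$ and $\pi:X\to\p^n$ is a finite morphism of degree $d$. We put
$H=\pi^*\O(1)$, we fix a point $p\in\p^n$ over which $\pi$ is \'etale, and we
put $\Gamma=\pi^{-1}(p)$. Let $M$ be a line bundle such that
\begin{equation}\label{acm}
H^0(M)=0,\qquad H^n(M+H)=0,\qquad H^i(M+jH)=0\quad (0<i<n,\ j\in\mathbb{Z}).
\end{equation}
By the criterion of Horrocks (\cite{Ho}), a vector bundle on $\p^n$ none of
whose twists has intermediate cohomology is a sum of line bundles. Hence
$$\pi_*M\simeq\bigoplus_{i=1}^d\O(-a_i),\qquad
1\leq a_1\leq\ldots\leq a_d\leq n+1,$$
the bounds coming from the first two conditions in (\ref{acm}). Exactly
$h^n(M)$ of the $a_i$ are equal to $n+1$, and $M+jH$ has no higher cohomology
for $j\geq 1$.

The next lemma is the basis of our constructions on smooth varieties. Its
point is that a single numbering of $\Gamma$ works for all the twists.

\begin{Lemma}\label{interpolation}
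The points of $\Gamma$ can be numbered $x_1,\ldots,x_d$ in such a way that,
for every $j\geq 1$, the restriction map
$$H^0(X,M+jH)\longrightarrow\bigoplus_{i\,:\,a_i\leq j}
\O_X(M+jH)\otimes\O_X/\m_{x_i}^{\,j-a_i+1}$$
is bijective.
\end{Lemma}

\begin{proof}
Take an affine chart of $\p^n$ with coordinates $y=(y_1,\ldots,y_n)$ centered
at $p$, and trivialize $\O(1)$ on it. The splitting of $\pi_*M$ gives sections
$e_1,\ldots,e_d$ of $M$ over the inverse image of the chart, which are a basis
over $k[y]$ and for which
$$H^0(X,M+jH)=\Big\{\sum_iP_i(y)e_i\ :\ \deg(P_i)\leq j-a_i\Big\}.$$
Both sides of the restriction map then have dimension
$\sum_{a_i\leq j}\binom{j-a_i+n}{n}$, whatever the numbering. It is enough to
obtain injectivity.

Trivialize $M$ near each point of $\Gamma$. As $\Gamma$ is the reduced fiber
over $p$, the square matrix $(e_i(x))_{i,\,x\in\Gamma}$ is invertible. The
columns of an invertible matrix can be ordered so that all the leading
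principal minors are non-zero: expand along the last row and use induction. We
number $\Gamma$ in this way.

Suppose that $s=\sum P_ie_i\neq 0$ lies in the kernel. Let $\nu$ be the least
order of vanishing of the $P_i$ at the origin, and let $Q_i$ be the
homogeneous part of degree $\nu$ of $P_i$. Let $l$ be the number of indices
with $a_i\leq j-\nu$. For $i>l$ we have $\deg(P_i)<\nu$, so that $Q_i=0$. For
$h\leq l$ the section $s$ vanishes at $x_h$ to order at least
$j-a_h+1\geq\nu+1$. Since $y_1,\ldots,y_n$ are local coordinates on $X$ at
$x_h$, the term of degree $\nu$ in the expansion of $s$ gives
$$\sum_{i\leq l}e_i(x_h)\,Q_i(y)=0,\qquad h=1,\ldots,l.$$
The $l$-th leading principal minor is not zero, so that all the $Q_i$ vanish.
This contradicts the definition of $\nu$.
\end{proof}

Let $\sigma:X'\to X$ be the blow-up of those points $x_i$ for which
$a_i\leq n$, let $E_i$ be the exceptional divisors, and put
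$$M'=M+\sum_{a_i\leq n}(a_i-1)E_i,\qquad H'=H-\sum_{a_i\leq n}E_i.$$
If $M$ is acyclic, then all the points of $\Gamma$ are blown up. In this case
$X'=X\times_{\p^n}Bl_p(\p^n)$ is a closed subvariety of $X\times\p^{n-1}$. The
second projection $f:X'\to\p^{n-1}$ is flat, its fibers are the inverse images
under $\pi$ of the lines through $p$, and $H'=f^*\O(1)$. The divisors
$E_i=\{x_i\}\times\p^{n-1}$ are disjoint sections of $f$.

\begin{Proposition}\label{twists}
The line bundles $M'+jH'$ are acyclic for $1\leq j\leq n$. If $M$ is acyclic,
then $M'$ is $f$-acyclic.
\end{Proposition}

\begin{proof}
Let $j\geq 1$. The coefficient of $E_i$ in $M'+jH'$ is $a_i-1-j\leq n-2$. By
lemma \ref{blowup} (i),
$$R\sigma_*\O(M'+jH')=\O_X(M+jH)\otimes
\prod_{a_i\leq\min(j,n)}\m_{x_i}^{\,j-a_i+1}.$$
If $j\leq n$, or if $M$ is acyclic and $j$ is arbitrary, the product runs over
all the indices with $a_i\leq j$. Since $M+jH$ has no higher cohomology, lemma
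\ref{interpolation} says that this sheaf is acyclic.

When $M$ is acyclic we deduce, for $j\gg 0$, that
$H^0(R^if_*M'\otimes\O(j))=H^i(M'+jH')=0$. Hence $R^if_*M'=0$ for every $i$.
\end{proof}

\section{Ulrich line bundles on the blow-up of a smooth variety at finitely
many points}

This section is devoted to the following theorem.

\begin{Theorem}\label{ample}
Let $X$ be a smooth projective variety of dimension $n\geq 2$. There is a
blow-up $X'$ of $X$ at finitely many distinct points which carries an ample
divisor $H'$ and an Ulrich line bundle for $H'$.
\end{Theorem}

In view of proposition \ref{twists}, what remains to be arranged is the
ampleness of $H'$. We need the following consequence of the main result of
\cite{Ben}.

\begin{Theorem}{\rm (\cite{Ben})}\label{Benoist}
Let $V\subset\p^N$ be an integral projective variety of dimension at least 2,
and let $e\geq 2$. The forms of degree $e$ whose zero set on $V$ is not
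irreducible of codimension one form a set of codimension at least $e-1$ in the
space of all forms of degree $e$.
\end{Theorem}

\begin{Lemma}\label{irreducible}
Let $X\subset\p^N$ be a smooth projective variety of dimension $n\geq 2$. Let
$s_1,\ldots,s_n$ be general forms of degree $e>n(n-1)+1$. Then every subspace
of dimension $n-1$ of $\langle s_1,\ldots,s_n\rangle$ cuts $X$ along an
irreducible curve.
\end{Lemma}

\begin{proof}
Let $W$ be the space of forms of degree $e$. Let $\Delta\subset W^{n-1}$ be
the constructible set of those $(n-1)$-tuples whose zero set on $X$ is not an
irreducible curve. Intersect $X$ with the forms of such a tuple one at a time,
and consider the first step at which the result is not irreducible of the
expected dimension. Theorem \ref{Benoist}, applied to the preceding
intersection with its reduced structure, shows that $\Delta$ has codimension
at least $e-1$.

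Each $(n-1)\times n$ matrix of maximal rank defines a linear surjection
$W^n\to W^{n-1}$, and these matrices depend on $n(n-1)<e-1$ parameters. Hence
the union of all the inverse images of $\Delta$ is not dense in $W^n$.
\end{proof}

\begin{proof} (of theorem \ref{ample})
Embed $X$ by a very ample divisor $A$ with $h^0(K_X+A)>0$. Put $M=-A$ and
$H=eA$ with $e\gg 0$. The conditions (\ref{acm}) hold by the vanishing
theorems of Kodaira, for $j\leq 0$, and of Serre, for $j\geq 1$. Let
$\pi=(s_0:\ldots:s_n)$ be given by general forms of degree $e$, and let
$p=(1:0:\ldots:0)$. The morphism $\pi$ is finite, and it is \'etale over $p$
by Bertini's theorem. Let $X'$, $M'$ and $H'$ be as in section 3, and put
$L=M'+(n+1)H'$. By proposition \ref{twists}, $L-tH'$ is acyclic for
$1\leq t\leq n$.

Let $\Gamma'\subset X'$ be the set of points of $\Gamma$ which have not been
blown up. It has $h^n(M)=h^0(K_X+A)>0$ elements. The forms $s_1,\ldots,s_n$
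induce sections of $H'$ whose common zero set is $\Gamma'$. A line bundle with
finite base locus is semiample by Zariski's theorem (\cite{La}, remark
2.1.32). It therefore suffices to show that $H'\cdot C>0$ for every
irreducible complete curve $C\subset X'$.

This is clear if $C$ meets $\Gamma'$. Suppose that $C$ is disjoint from
$\Gamma'$ and that $H'\cdot C=0$. Then $C$ lies in a fiber of the morphism
$(s_1:\ldots:s_n):X'\setminus\Gamma'\to\p^{n-1}$. Such a fiber is isomorphic
to $\pi^{-1}(l)\setminus\Gamma'$ for a line $l$ through $p$. The curve
$\pi^{-1}(l)$ is irreducible by lemma \ref{irreducible} and it contains
$\Gamma'\neq\emptyset$. Thus the fiber contains no complete curve, a
contradiction.
\end{proof}

\begin{example}
{\it A quartic surface.} Let $X\subset\p^3$ be a smooth quartic and let $A$ be
a plane section. We have $d=4e^2$. The value $a_i=1$ occurs
$h^0((e-1)A)=2(e-1)^2+2$ times, the value $3$ occurs $4$ times, and all the
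other $a_i$ are equal to $2$. Thus $X'$ is the blow-up of $X$ at all but four
of the base points of a general pencil in $|eA|$, and $(H')^2=4$. If $X$ has
Picard number one, there is no acyclic line bundle on $X$ itself.
\end{example}

\section{Smooth embedded models with an Ulrich line bundle in dimension at
most four}

In this section we prove the following result.

\begin{Theorem}\label{veryample}
Every variety of dimension at most $4$ is birational to a smooth projective
variety which carries a very ample divisor $H$ and an Ulrich line bundle for
$H$.
\end{Theorem}

For a curve of genus $g$ it is enough to add $H$ to a non-effective divisor
class of degree $g-1$, so that we suppose $n\geq 2$. We first show that the
two extreme twists $L-H$ and $L-nH$ can always be made acyclic by blowing up
general points, provided that the other $n-2$ twists are acyclic on the fibers
of a morphism to $\p^2$. Then we construct such morphisms for $n\leq 4$. The
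next lemma will preserve very ampleness.

\begin{Lemma}\label{grid}
Let $\Lambda$ be a general set of at most $b^2$ points of $Q=\p^1\times\p^1$.
For every $q\in Q$ there is a form of bidegree $(b,b)$ which vanishes on
$\Lambda\setminus\{q\}$ and not at $q$.
\end{Lemma}

\begin{proof}
It is enough to show that $\I_\Lambda(b,b)$ has no higher cohomology and is
globally generated. Taken together these conditions are open, so that we may
check them for a subset $\Lambda$ of a $b\times b$ grid. For each point $q$ of
the grid, Lagrange interpolation gives a form $\lambda_q$ of bidegree
$(b-1,b-1)$ vanishing at all the other points of the grid and not at $q$. This
proves the vanishing of $H^1$, while $H^2=H^2(\O(b,b))=0$. At a point $q$ of
the grid, $\I_\Lambda(b,b)$ is generated by $\lambda_qH^0(\I_q(1,1))$ if
$q\in\Lambda$, and by $\lambda_qH^0(\O(1,1))$ otherwise. Outside the grid it
is generated by the multiples of the two equations of the grid, which have
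bidegrees $(b,0)$ and $(0,b)$.
\end{proof}

\begin{Proposition}\label{extremes}
Let $Y$ be a smooth projective variety of dimension $n\geq 2$, and let
$\phi:Y\to\p^2$ be a surjective morphism whose fibers all have dimension
$n-2$. Let $N$ and $A$ be line bundles on $Y$ such that:
\begin{enumerate}
\item[{\rm (i)}] $A=A_1+A_2$, where $A_1$ is $\phi$-very ample and $A_2$ is
the pull-back of a very ample divisor by a birational morphism;
\item[{\rm (ii)}] $N-tA$ is $\phi$-acyclic for $2\leq t\leq n-1$.
\end{enumerate}
Then $Y$ is birational to a smooth projective variety having an Ulrich line
bundle for a very ample divisor.
\end{Proposition}

\begin{proof}
The morphism $\phi$ is flat. Let $S$ be the blow-up of $\p^2$ at two general
points. Then $Y\times_{\p^2}S$ is the blow-up of $Y$ along two smooth fibers,
and (i) and (ii) hold for its projection to $S$. We may therefore replace
$\phi$ by a flat morphism $\phi:Y\to S$. The pencils of lines through the two
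points give nef classes $F_1$, $F_2$ on $S$ with $F_1^2=F_2^2=0$. They define
a surjective morphism $\psi:Y\to Q$ with $\psi^*\O(1,1)=F_1+F_2$.

Let $T$ be a fiber of $\phi$. It is a local complete intersection of dimension
$n-2$ with dualizing sheaf $K_{Y|T}$, and $A_{|T}$ is very ample. By (ii) the
restriction of $N-A$ to $T$ is $0$-regular in the sense of Castelnuovo and
Mumford. By (ii) and Serre duality the same is true for $K_Y-N+nA$. Hence
these two line bundles have no higher direct images, and their direct images
$\F$ and $\G$ are locally free on $S$.

By Fujita's vanishing theorem (\cite{La}, theorem 1.4.35) there is an ample
divisor $D$ on $S$ such that $\F(D+P)$ and $\G(D+P)$ have no higher cohomology
for any nef divisor $P$. We take $D$ so ample that moreover $A_1+2D$ is very
ample on $Y$. For an integer $b\geq 1$ put
\begin{align*}
H_0&=A+2D+b(F_1+F_2),\\
N_t&=N-tA+(n-t)(D+bF_1)-(t-1)(D+bF_2),
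\end{align*}
so that $N_t=N_0-tH_0$. By (ii), $N_t$ is acyclic for $2\leq t\leq n-1$.
Moreover
\begin{align*}
H^i(Y,N_1)&=H^i\big(S,\F((n-1)(D+bF_1))\big),\\
H^i(Y,K_Y-N_n)&=H^i\big(S,\G((n-1)(D+bF_2))\big).
\end{align*}
These groups vanish for $i>0$. Let $u=h^0(N_1)$ and $v=h^0(K_Y-N_n)$. Since
$F_1^2=F_2^2=0$, the Riemann--Roch theorem on $S$ shows that $u$ and $v$ grow
at most linearly with $b$. We fix $b$ such that $u+v\leq b^2$.

Let $\Gamma=\Gamma_1\cup\Gamma_2\subset Y$ be a general set of $u+v$ points,
where $\Gamma_1$ has $u$ elements and $\Gamma_2$ has $v$. Let $\widetilde{Y}$
be the blow-up of $\Gamma$, and let $E_1$, $E_2$ be the exceptional divisors
over $\Gamma_1$, $\Gamma_2$. Put
$$H=H_0-E_1-E_2,\qquad L=N_0-2E_1,$$
so that $L-tH=N_t+(t-2)E_1+tE_2$. For $2\leq t\leq n-1$ both coefficients lie
between $0$ and $n-1$, and $L-tH$ is acyclic by lemma \ref{blowup} (i). For
the two remaining values of $t$ we have
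$$L-H=N_1-E_1+E_2,\qquad
K_{\widetilde{Y}}-(L-nH)=K_Y-N_n+E_1-E_2.$$
By the same lemma these line bundles have the cohomology of
$\I_{\Gamma_1}(N_1)$ and of $\I_{\Gamma_2}(K_Y-N_n)$, which are acyclic by
remark \ref{points}. With Serre duality we conclude that $L-tH$ is acyclic for
$1\leq t\leq n$.

It remains to see that $H$ is very ample. As $A_1+2D$ is very ample, by lemma
\ref{blowup} (ii) it suffices to show that $\I_\Gamma(A_2+b(F_1+F_2))$ is
globally generated. The line bundle $A_2$ is globally generated, and so is
$\I_y(A_2)$ for a general point $y$, in particular for every $y\in\Gamma$.
Moreover $\psi$ maps $\Gamma$ bijectively onto a general subset $\Lambda$ of
$Q$. Let $z\in Y$ and $q=\psi(z)$, and let $\lambda$ be the form given by
lemma \ref{grid}. Multiply $\psi^*\lambda$ by the sections of $A_2$ if
$q\notin\Lambda$, and by the sections of $\I_y(A_2)$ if $q=\psi(y)$ with
$y\in\Gamma$. In both cases the products vanish on $\Gamma$ and they generate
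our sheaf at $z$.
\end{proof}

Let $X$ be a smooth projective variety of dimension $n$. If $n=2$, condition
(ii) is empty and the proposition applies to any finite morphism $X\to\p^2$.

For $n\geq 3$ we use the fibration in curves of section 3. By remark
\ref{points}, after blowing up some points we can suppose that $X$ has an
acyclic line bundle $M$. Let $A_X$ be a very ample divisor on $X$. By Serre's
vanishing and duality theorems, the conditions (\ref{acm}) hold with $H=eA_X$
for all large $e$, and we fix such an $e\geq 5$. Take a finite morphism
$\pi:X\to\p^n$ defined by sections of $eA_X$ and a general point $p\in\p^n$.
Proposition \ref{twists} gives a flat morphism
$$f:X'\to\p^{n-1},\qquad X'\subset X\times\p^{n-1},$$
with one dimensional fibers, and an $f$-acyclic line bundle $M'$.

If $n=3$, proposition \ref{extremes} applies to $\phi=f$. Indeed we can take
for $A$ the sum of two very ample divisors on $X'$, and $N=M'+2A$. If $n=4$ a
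second acyclic twist is needed, and we produce it along the sections of $f$.

\begin{Lemma}\label{fourfolds}
If $n=4$, there is a smooth projective variety $Y$ birational to $X$ which
satisfies the hypotheses of proposition \ref{extremes}.
\end{Lemma}

\begin{proof}
Let $B$ be the blow-up of $\p^3$ at a general point, and let $\beta:B\to\p^2$
be the $\p^1$-bundle given by the projection from this point. Let $h$ be the
pull-back to $B$ of a plane of $\p^3$. It has degree one on the fibers of
$\beta$, so that $-h$ is $\beta$-acyclic.

The variety $Y_1=X'\times_{\p^3}B\subset X\times B$ is the blow-up of $X'$
along a smooth fiber. We still denote by $f:Y_1\to B$ the projection. It is
flat, $M'$ is $f$-acyclic, and $f$ has the disjoint sections
$\Sigma_i=\{x_i\}\times B$, $i=1,\ldots,d$. Their sum $\Sigma$ is linearly
equivalent to $eA_X-h$.

Let $L_i$ be the restriction of $M'+\Sigma$ to $\Sigma_i\simeq B$. Choose a
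divisor $G$ on $B$ such that every $L_i+G+h$ is very ample, and take general
surfaces $D_i\in|L_i+G+h|$. They are smooth, and at most three of them pass
through any point of $B$. Put
$$Z_i=\{x_i\}\times D_i\subset\Sigma_i,\qquad Z=Z_1\cup\ldots\cup Z_d.$$
Then $Z$ is smooth of codimension 2 in $Y_1$. The inclusion
$\I_\Sigma\subset\I_Z$ gives an exact sequence
$$0\to\O_{Y_1}(M'+G)\to\I_Z(M'+\Sigma+G)\to
\bigoplus_{i=1}^d\O_{\Sigma_i}(-h)\to 0.$$
The two outer terms are $(\beta\circ f)$-acyclic, hence so is the middle one.

Let $Y$ be the blow-up of $Y_1$ along $Z$, let $E$ be the exceptional divisor,
and let $\phi:Y\to\p^2$ be the induced morphism. The fibers of $\beta\circ f$
are surfaces and they meet $Z$ in dimension at most one. Therefore all the
fibers of $\phi$ have dimension 2. For a divisor $G'$ on $B$, to be chosen,
put
$$A=\Sigma+G+G'-E,\qquad N=M'-G'+3A.$$
Then $N-3A=M'-G'$ and $N-2A=M'+\Sigma+G-E$. By lemma \ref{blowup} (i) the
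first is $\phi$-acyclic because $M'$ is $f$-acyclic, and the second because of
the exact sequence above. This is condition (ii).

To check (i), put $A_2=A_X$ and
$$A_1=A-A_2=(e-1)A_X-E+(G+G'-h).$$
The ideal of $Z_i$ is the sum of the inverse images of the ideals of
$x_i\in X$ and of $D_i\subset B$. Hence $\I_{Z_i}(A_X)$ is $f$-generated. Over
a small open subset of $B$ the ideal $\I_Z$ is the product of at most three of
the $\I_{Z_i}$, so that $\I_Z(3A_X)$ is $f$-generated. Since $e\geq 5$ and
$Y_1\subset X\times B$, the divisor $(e-4)A_X$ is $f$-very ample. By lemma
\ref{blowup} (ii), $(e-1)A_X-E$ is very ample relative to $B$. Thus $A_1$ is
very ample on $Y$ when $G'$ is sufficiently ample.
\end{proof}

Every variety has a smooth projective model, so that proposition
\ref{extremes} and the three cases just treated prove theorem \ref{veryample}.
We end with the corresponding refinement of theorem \ref{determinantal}.

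\begin{Corollary}
Every variety of dimension $n\leq 4$ is birational to an irreducible
hypersurface of $\p^{n+1}$ whose equation is a determinant of linear forms and
whose normalization is smooth.
\end{Corollary}

\begin{proof}
Let $Y$, $H$ and $L$ be given by theorem \ref{veryample}. General sections
$y_0,\ldots,y_{n+1}$ of $H$ define a finite birational morphism from $Y$ onto
a hypersurface, and the first $n+1$ of them define a finite morphism
$\rho:Y\to\p^n$. By lemma \ref{trivial}, the direct image of the
multiplication $y_{n+1}:L\to L+H$ is a square matrix $\Phi$ of linear forms.
Since $L$ has rank one and $y_{n+1}/y_0$ is a primitive element of $k(Y)$ over
$k(\p^n)$, the form $\det(y_{n+1}I-\Phi)$ is the irreducible equation of the
hypersurface, exactly as in the proof of theorem \ref{determinantal}.
\end{proof}

\begin{thebibliography}{ACM}

\bibitem[ACM]{ACM} M. Aprodu, L. Costa, R. M. Mir\'o-Roig, {\it Ulrich bundles
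on ruled surfaces}, J. Pure Appl. Algebra {\bf 222} (2018), 131--138.

\bibitem[Be1]{Be1} A. Beauville, {\it Determinantal hypersurfaces}, Michigan
Math. J. {\bf 48} (2000), 39--64.

\bibitem[Be2]{Be2} A. Beauville, {\it An introduction to Ulrich bundles}, Eur.
J. Math. {\bf 4} (2018), 26--36.

\bibitem[Ben]{Ben} O. Benoist, {\it Le th\'eor\`eme de Bertini en famille},
Bull. Soc. Math. France {\bf 139} (2011), 555--569.

\bibitem[BN]{BN} L. Borisov, H. Nuer, {\it Ulrich bundles on Enriques
surfaces}, Int. Math. Res. Not. (2018), 4171--4189.

\bibitem[CK]{CK} G. Casnati, Y. Kim, {\it Ulrich bundles on blowing up (and an
erratum)}, C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 1291--1297.

\bibitem[CH]{CH} I. Coskun, J. Huizenga, {\it Brill--Noether problems, Ulrich
bundles and the cohomology of moduli spaces of sheaves}, Mat. Contemp.
{\bf 47} (2020), 21--72.

\bibitem[Dic]{Dic} L. E. Dickson, {\it Determination of all general
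homogeneous polynomials expressible as determinants with linear elements},
Trans. Amer. Math. Soc. {\bf 22} (1921), 167--179.

\bibitem[Dix]{Dix} A. C. Dixon, {\it Note on the reduction of a ternary
quantic to a symmetrical determinant}, Proc. Cambridge Philos. Soc. {\bf 11}
(1902), 350--351.

\bibitem[ES]{ES} D. Eisenbud, F.-O. Schreyer, {\it Resultants and Chow forms
via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc.
{\bf 16} (2003), 537--579.

\bibitem[HUB]{HUB} J. Herzog, B. Ulrich, J. Backelin, {\it Linear maximal
Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl.
Algebra {\bf 71} (1991), 187--202.

\bibitem[Ho]{Ho} G. Horrocks, {\it Vector bundles on the punctured spectrum of
a local ring}, Proc. London Math. Soc. {\bf 14} (1964), 689--713.

\bibitem[Ki]{Ki} Y. Kim, {\it Ulrich bundles on blowing ups}, C. R. Math.
Acad. Sci. Paris {\bf 354} (2016), 1215--1218.

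\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry I},
Springer, Berlin, 2004.

\bibitem[Se]{Se} S. A. Secci, {\it On the existence of Ulrich bundles on
blown-up varieties at a point}, Boll. Unione Mat. Ital. {\bf 13} (2020),
131--135.

\bibitem[Va]{Va} L. G. Valiant, {\it Completeness classes in algebra},
Proceedings of the 11th ACM Symposium on Theory of Computing (1979), 249--261.

\end{thebibliography}

\end{document}
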